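\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PM}{\mathrm{PMEPR}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Minimal redundancy of OFDM codes with small peak-to-average power ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An OFDM symbol whose $n$ subcarriers carry independent PSK or QAM data has peak-to-average power ratio (PAPR) close to $\log n$, and a smaller PAPR must be paid for with redundancy. This paper determines the price. To keep the continuous-time PAPR below $a$, a redundancy of $(1+O(e^{-ca}))\,n\sqrt{\pi a/3}\,e^{-a}$ nats is necessary and sufficient, and half as much for real constellations. The formula holds uniformly, from large constant $a$ up to the PAPR of uncoded data. Thus the level-crossing approximation to the PAPR distribution remains correct in the exponent even where the probability it describes is exponentially small in $n$. As consequences we obtain the capacity lost to a PAPR constraint by PSK at high SNR, and the lower tail of the maximum of a random $\pm1$ polynomial. The proof compares discrete and Gaussian inputs under arbitrary linear peak constraints, and combines Lindeberg's method with a coupling argument and Spencer's discrepancy theorem.
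\end{abstract}

\begin{IEEEkeywords}
OFDM, peak-to-average power ratio, redundancy, converse, discrepancy, Littlewood polynomials
\end{IEEEkeywords}

\section{Introduction}

In orthogonal frequency division multiplexing (OFDM) a codeword $x=(x_0,\ldots,x_{n-1})$ with entries in a constellation $\cX\subset\mathbb{C}$ is sent as the waveform with complex envelope
\begin{equation}
s_x(t)=\frac1{\sqrt n}\sum_{k=0}^{n-1}x_k\,e^{2\pi i\left(k-\frac{n-1}{2}\right)t/n},\qquad t\in\mathbb{R}.
\end{equation}
Its peak-to-average power ratio (PAPR) is measured by the peak-to-mean envelope power ratio
$$
\PM(x)\triangleq\frac{\|s_x\|_\infty^2}{\frac1n\|x\|_2^2},
$$
where the supremum is over all real $t$. Throughout, $\cX$ is a finite set of nonzero points with $\cX=-\cX$ and unit average power. We assume that it is either \emph{proper}, meaning $\sum_{z\in\cX}z^2=0$, or \emph{real}. QPSK, higher PSK of even order, and square and cross QAM are proper. BPSK and PAM are real. Put $\kappa=1$ in the proper case and $\kappa=\frac12$ in the real case.

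A code of size $M$ in $\cX^n$ has redundancy $n\log|\cX|-\log M$.\footnote{Logarithms are natural. The positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $\cX$ and may change from line to line. We write $h$ for the binary entropy and $d_H$ for the Hamming distance.} If all its codewords are to have $\PM\le a$, the least possible redundancy is
\begin{equation}\label{eq:R}
R_n(a)\triangleq-\log\PP[\PM(X)\le a],
\end{equation}
where $X$ is uniform on $\cX^n$. This is the fundamental limit for every method of PAPR reduction whose output stays in $\cX^n$, such as block coding, selected mapping or sign selection. How large is $R_n(a)$?

The question goes back to the block codes of Jones, Wilkinson and Barton~\cite{JWB94} and was explored numerically in~\cite{SOB98}; see the monograph~\cite{Lit07}. Golay codes have $\PM\le2$ but vanishing rate~\cite{DJ99}. Paterson and Tarokh~\cite{PT00} bounded the tradeoff between rate, distance and PAPR. Uncoded data have $\PM\approx\log n$~\cite{Hal73,SH04a,LW06}. For constant $a$, Spencer~\cite{Spe85} showed that for BPSK the redundancy per subcarrier tends to zero as $a\to\infty$, and Sharif and Hassibi~\cite{SH04b} reached constant PAPR for symmetric constellations with one bit per subcarrier. Recent work counts signings in the more general matrix setting~\cite{AS26}, with redundancy $O(n/a)$ at amplitude $\sqrt a$. At the other extreme, individual BPSK words with $\PM\to1$ are now known to exist~\cite{OAI26}. To our knowledge, neither the order of $R_n(a)/n$ for large constant $a$ nor a converse matching any of the constructions was known.

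Polyanskiy and Wu~\cite{PW14} proved that codes very close to the capacity of the Gaussian channel need PAPR of order $\log n$. Their converse uses only the Nyquist samples and concerns unrestricted inputs. To assess the continuous-time PAPR they appeal to the approximation of Ochiai and Imai~\cite{OI01},
\begin{equation}\label{eq:OI}
\PP[\PM(X)\le a]\approx e^{-n\lambda(a)},\qquad \lambda(a)\triangleq\sqrt{\pi a/3}\;e^{-a}.
\end{equation}
It is obtained by treating $s_X$ as a Gaussian process with independent peaks. The usual justification is weak convergence of $s_X$~\cite{WGK10}. Central limit theorems for maxima~\cite{CCK17} are stronger, but their additive errors are polynomial in $n$. For constant $a$ the probability in~\eqref{eq:OI} is exponentially small, so these results give no information about it.

We prove that the exponent in~\eqref{eq:OI} is nevertheless correct for every constellation, up to the factor $\kappa$ and a relative error exponentially small in $a$. Codes with this redundancy exist, and no code has less.

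\section{Main results}

We begin by noting that $R_n(a)$ also governs error-correcting codes. Consider the channel $Y=\sqrt P\,x+Z$ with $Z\sim\mathcal{CN}(0,I_n)$, and fix $\delta\in(0,\frac12)$. Let $M^*(n,a)$ be the largest size of a code in $\cX^n$ with maximal error probability at most $\delta$ whose codewords all have $\PM\le a$.

\begin{proposition}\label{prop:psk}
If $\cX$ is a PSK constellation, then
$$
\log M^*(n,\infty)-R_n(a)\le\log M^*(n,a)\le n\log|\cX|-R_n(a).
$$
\end{proposition}
\begin{IEEEproof}
The upper bound holds because the codewords are distinct. The lower bound is the Bassalygo--Elias averaging argument. We may take $\cX$ to be a group of roots of unity. Multiply all codewords of an optimal code coordinatewise by one uniformly random element of $\cX^n$. The error probability is unchanged and each codeword becomes uniform on $\cX^n$. Hence on average a fraction $e^{-R_n(a)}$ of them has $\PM\le a$.
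\end{IEEEproof}

The main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $a_0$ such that, whenever $a_0\le a\le\log n+\log\log n$,
\begin{equation}\label{eq:main}
R_n(a)=\kappa\,n\sqrt{\pi a/3}\;e^{-a}\left(1+O(e^{-ca})\right).
\end{equation}
\end{theorem}

\begin{remark}
Inverting~\eqref{eq:main} gives the optimal PAPR to within an additive $o(1)$. With redundancy $\Delta$, where $1\le\Delta=o(n)$, it equals
$$
\log\frac n\Delta+\frac12\log\log\frac n\Delta+\log\left(\kappa\sqrt{\pi/3}\right)+o(1).
$$
By Proposition~\ref{prop:psk}, at every SNR a PAPR of $(1-\alpha)\log n+\frac12\log\log n$ suffices to come within $O(n^\alpha)$ of the best PSK code, for $0<\alpha<1$. The top of the range in Theorem~\ref{thm:main} contains the Gumbel limit law for the PAPR of uncoded data.
\end{remark}

\begin{remark}[Littlewood polynomials]
For BPSK the theorem counts the polynomials with $n$ coefficients $\pm1$ whose modulus on the unit circle is at most $A\sqrt n$. For $a_0\le A^2\le\log n+\log\log n$ their number is
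$$
2^n\exp\left\{-\left(1+O(e^{-cA^2})\right)\sqrt{\pi/12}\;Ae^{-A^2}n\right\}.
$$
\end{remark}

\begin{remark}[Limitations]
The constants are not made explicit, and the proof gives no efficient encoder. For fixed $a$ we locate all limit points of $R_n(a)/n$ within a factor $1+O(e^{-ca})$, but we do not show that the limit exists.
\end{remark}

The proof has two ingredients. Let $G$ be a centered Gaussian vector with i.i.d.\ entries having the same covariance as $X_0$, viewed in $\mathbb{R}^2$. The first ingredient says that $X$ and $G$ pay almost the same price for any system of linear peak constraints with small coefficients. Let $m\ge n$ and
\begin{equation}\label{eq:norm}
\|x\|\triangleq\max_{1\le j\le m}|\ell_j(x)|,\qquad
\ell_j(x)=\re\sum_ku_{jk}x_k,\qquad |u_{jk}|\le\frac1{\sqrt n}.
\end{equation}
For a random vector $V$ write $F_V(A)\triangleq-\log\PP[\|V\|\le A]$.

\begin{theorem}\label{thm:comp}
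There are constants $c_0,C_0$ with the following property. Let $1\le r\le n/3$ and $0<\epsilon\le1$, put $L=\log(m/r)$, and suppose that
$$
\eta\triangleq\frac{L^2}{\epsilon^2}\sqrt{\frac rn}\le c_0.
$$
Then for every $A\ge0$,
\begin{align}
F_G(A)\le r\ &\Longrightarrow\ F_X(A+C_0\epsilon)\le F_G(A)+C_0\eta r,\label{eq:ach}\\
F_X(A)\le r\ &\Longrightarrow\ F_G(A+C_0\epsilon)\le F_X(A)+C_0\eta r.\label{eq:conv}
\end{align}
\end{theorem}

It is essential that $L$ stays bounded when $m$ and $r$ are both proportional to $n$. The second ingredient is the Gaussian case of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:gauss}
For all sufficiently large $a$ and all $n$ with $a\le\frac54\log n$,
$$
-\log\PP[\|s_G\|_\infty^2\le a]=\kappa n\lambda(a)\left(1+O(e^{-ca})\right).
$$
\end{proposition}

These are proved in Sections~\ref{sec:comp} and~\ref{sec:gauss}. We will also use Bernstein's inequality $\|s_x'\|_\infty\le\pi\|s_x\|_\infty$, which gives for every integer $q\ge1$
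\begin{equation}\label{eq:bern}
\max_{t\in q^{-1}\mathbb{Z}}|s_x(t)|\ge\left(1-\frac{\pi}{2q}\right)\|s_x\|_\infty.
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lceil e^{a/8}\rceil$ and $\epsilon=1/q$. In~\eqref{eq:norm} take the $m=nq^2$ forms
$$
x\mapsto\re\left(e^{i\pi l/q}s_x(j/q)\right),\qquad 0\le j<nq,\quad 0\le l<q.
$$
Since $|s_x|$ has period $n$, \eqref{eq:bern} gives $(1-C\epsilon)\|s_x\|_\infty\le\|x\|\le\|s_x\|_\infty$.

Put $r=nae^{-a}$ and $\Lambda=\kappa n\lambda(a)$, so that $\Lambda$ is a constant multiple of $r/\sqrt a$. In the stated range $1\le r\le n/3$ and $L\le2a$. Hence $\eta=O(a^{5/2}e^{-a/4})$ and $\eta r=O(e^{-a/5})\Lambda$.

Let $A=\sqrt a\,(1+O(\epsilon))$. By Proposition~\ref{prop:gauss}, both numbers $F_G(A\pm C_0\epsilon)$ equal $\Lambda(1+O(e^{-ca}))$. Applying~\eqref{eq:ach} at $A-C_0\epsilon$ gives $F_X(A)\le\Lambda(1+O(e^{-ca}))\le r$. Then~\eqref{eq:conv} applies at $A$ and gives the matching lower bound. So
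\begin{equation}\label{eq:FX}
F_X(A)=\Lambda\left(1+O(e^{-ca})\right)\le r.
\end{equation}

It remains to account for the power of the codeword. Let $\mathcal B$ be the event $|\frac1n\|X\|_2^2-1|>\epsilon$. By Hoeffding's inequality $\PP[\mathcal B]\le2e^{-cn\epsilon^2}\le e^{-r-a}$, because $n\epsilon^2\ge re^{3a/4}/(4a)$. Outside $\mathcal B$,
$$
\|X\|\le\sqrt a\,(1-C\epsilon)\ \Longrightarrow\ \PM(X)\le a\ \Longrightarrow\ \|X\|\le\sqrt a\,(1+\epsilon).
$$
By~\eqref{eq:FX} the first and last events have probability at least $e^{-r}$, so $\mathcal B$ changes their log-probabilities by $O(e^{-a})$. As $\Lambda\ge c/\sqrt a$, this proves~\eqref{eq:main}.
\end{IEEEproof}

\begin{corollary}
Let $\cX$ be a PSK constellation, $a\ge a_0$, and $\mathsf C(P,a)=\liminf_n\frac1n\log M^*(n,a)$. For every $P$,
$$
\mathsf C(P,\infty)-\mathsf C(P,a)\le\kappa\lambda(a)\left(1+Ce^{-ca}\right).
$$
For $P\ge Ca$ the left side equals $\kappa\lambda(a)(1+O(e^{-ca}))$.
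\end{corollary}
\begin{IEEEproof}
Combine Proposition~\ref{prop:psk} and Theorem~\ref{thm:main}. For the second claim, Fano's inequality for symbol-by-symbol detection gives $\log|\cX|-\mathsf C(P,\infty)\le Ce^{-cP}$, which is $O(e^{-2a})$ when $P\ge Ca$.
\end{IEEEproof}

We do not claim that the first bound is tight when $P$ is fixed and $a$ grows.

\section{Discrete versus Gaussian inputs}\label{sec:comp}

In this section we prove Theorem~\ref{thm:comp}. Two published results are used.
\begin{itemize}
\item \emph{Gaussian correlation inequality}~\cite{Roy14}. If $\mathcal K_1,\ldots,\mathcal K_l$ are closed convex sets symmetric about the origin, then $\PP[G\in\bigcap_i\mathcal K_i]\ge\prod_i\PP[G\in\mathcal K_i]$.
\item \emph{Spencer's theorem}~\cite{Spe85}. For every $m\times N$ matrix with entries in $[-1,1]$ and $N\le m$, there are signs for the columns such that every signed row sum is $O(\sqrt{N\log(em/N)})$.
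\end{itemize}
We take $c_0$ small enough. The hypotheses imply
\begin{equation}\label{eq:basic}
L\ge1,\qquad e^{-L}\le\frac rn\le\eta^2,\qquad me^{-2L}\le\frac{r^2}{n}\le\eta r,\qquad \frac{\epsilon^2n}{r}\ge\frac{L^2}{\eta}.
\end{equation}
A vector indexed by a subset of the coordinates is extended by zeros.

The first lemma uses Lindeberg's replacement method (see, e.g.,~\cite{Cha06}) with a modification. An ordinary replacement may cause a large relative error. We show that this happens only if fixing the coordinate at a suitable value doubles the expectation under study. In that case we fix it, and the number of doublings is small.

\begin{lemma}\label{lem:swap}
Let $(V,W)$ be $(X,G)$ or $(G,X)$, and suppose $F_V(A)\le r$. Then there are a set $I$ of at most $3r$ coordinates and a convex set $\cA\subset\mathbb{C}^{I^c}$ such that
\begin{gather}
\PP[W_{I^c}\in\cA]\ge e^{-r_1},\qquad r_1\triangleq F_V(A)+C\eta r\le2r,\label{eq:cell1}\\
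\left\|\tfrac12(x-x')\right\|\le A+2\epsilon\qquad\text{for all }x,x'\in\cA.\label{eq:cell2}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Let $\beta=2L/\epsilon$, $b=\beta/\sqrt n$ and
$$
\Psi(x)=\sum_{j=1}^m\left(e^{\beta(\ell_j(x)-A-\epsilon)}+e^{\beta(-\ell_j(x)-A-\epsilon)}\right).
$$
If $\|x\|\le A$ then $\Psi(x)\le2me^{-2L}\le2\eta r$. Therefore
\begin{equation}\label{eq:Z0}
Z_0\triangleq\EE e^{-\Psi(V)}\ge e^{-F_V(A)-2\eta r}\ge e^{-2r}.
\end{equation}

\emph{Step 1: a fourth derivative.} Let $d$ be a vector with a single nonzero entry, of modulus one. For $y\in\mathbb{C}^n$ put $f(t)=\Psi(y+td)$. Then $|f^{(p)}|\le b^pf$ for all $p$. With $T=1/(b\sqrt{6r})$ we claim that
\begin{equation}\label{eq:four}
\left|(e^{-f})^{(4)}(0)\right|\le Cb^4r^2\left(e^{-f(T)}+e^{-f(-T)}+e^{-3r}\right).
\end{equation}
We have
$$
(e^{-f})^{(4)}=e^{-f}\left(f'^4-6f'^2f''+3f''^2+4f'f'''-f''''\right).
$$
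If $f(0)>6r$, the left side of~\eqref{eq:four} is at most $Cb^4f(0)^4e^{-f(0)}\le Cb^4e^{-3r}$. If $f(0)\le6r$, Young's inequality bounds it by
$$
Ce^{-f(0)}\left(f'(0)^4+b^4r^2\right)\le Cb^4r^2e^{-f(0)}\cosh(Tf'(0)).
$$
In this second case $f''(t)\le b^2f(0)e^{b|t|}\le e/T^2$ for $|t|\le T$. Hence $f(\pm T)\le f(0)\pm Tf'(0)+e/2$, and so $e^{-f(0)}\cosh(Tf'(0))\le C(e^{-f(T)}+e^{-f(-T)})$. This proves~\eqref{eq:four}.

\emph{Step 2: replace or fix.} Starting from $V$, we treat the coordinates in turn, changing $V_k$ either to an independent $W_k$ or to a constant. Let $Z$ be the current value of $\EE e^{-\Psi}$, and assume inductively that $Z\ge e^{-3r}$. Let $g(z)$ be the same expectation with the $k$th coordinate set to $z\in\mathbb{C}$, so that $Z=\EE g(V_k)$.

If $g(z)\ge2Z$ for some $z$, fix the coordinate at that value and put $k$ in $I$. Otherwise $g\le2Z$ everywhere. Averaging~\eqref{eq:four} over the other coordinates then shows that the fourth derivative of $g$, at every point and in every direction, is $O(b^4r^2Z)$. The variables $V_k$ and $W_k$ have the same moments up to order three, and bounded fourth moments. By Taylor's formula,
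$$
\EE g(W_k)\ge(1-Cb^4r^2)Z,
$$
and we replace $V_k$ by $W_k$.

Since $nb^4r^2=16\eta^2r$, all replacements together lose at most a factor $e^{C\eta^2r}\le e^r$. With~\eqref{eq:Z0} this maintains the induction. At the end we have $v\in\mathbb{C}^I$ with
\begin{equation}\label{eq:end}
\EE e^{-\Psi(W_{I^c}+v)}\ge2^{|I|}e^{-F_V(A)-C\eta r}.
\end{equation}
The left side is at most one, so $|I|\le2r/\log2\le3r$.

\emph{Step 3: choosing a cell.} Give $x\in\mathbb{C}^{I^c}$ a label $\alpha\in\mathbb{Z}^m$ as follows. Set $\alpha_j=0$ if $|\ell_j(x+v)|\le A+2\epsilon$. For $l\ge1$ set $\alpha_j=\pm l$ if
$$
\pm\ell_j(x+v)\in\big(A+(l+1)\epsilon,\ A+(l+2)\epsilon\big].
$$
The set $\cA_\alpha$ of points with label $\alpha$ is convex and satisfies~\eqref{eq:cell2}. On it,
$$
\Psi(x+v)\ge\sum_{j:\,\alpha_j\ne0}e^{2L|\alpha_j|}\ge2L\sum_j|\alpha_j|.
$$
Therefore the left side of~\eqref{eq:end} is at most
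$$
\max_\alpha\PP[W_{I^c}\in\cA_\alpha]\,\Big(\sum_{l\in\mathbb{Z}}e^{-2L|l|}\Big)^m\le\max_\alpha\PP[W_{I^c}\in\cA_\alpha]\,e^{3me^{-2L}}.
$$
By~\eqref{eq:basic}, the most likely cell satisfies~\eqref{eq:cell1}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of~\eqref{eq:conv}]
Apply Lemma~\ref{lem:swap} with $W=G$. The law of $G_{I^c}$ is symmetric and log-concave, so it gives the set $\frac12(\cA-\cA)$ at least as much mass as $\cA$. Hence $\PP[\|G_{I^c}\|\le A+2\epsilon]\ge e^{-r_1}$.

Each $\ell_j(G_I)$ has variance at most $3r/n$. By~\eqref{eq:basic},
$$
\PP[|\ell_j(G_I)|>\epsilon]\le2e^{-L^2/(6\eta)}\le2e^{-2L}.
$$
The correlation inequality gives $\PP[\|G_I\|\le\epsilon]\ge(1-2e^{-2L})^m\ge e^{-4\eta r}$. Since $G_I$ and $G_{I^c}$ are independent, $F_G(A+3\epsilon)\le r_1+4\eta r$.
\end{IEEEproof}

For~\eqref{eq:ach} we need a substitute for log-concavity, because the midpoint of two codewords is not a codeword. The next lemma is known. The coupling is Marton's~\cite{Mar86}, and the entropy bound is a case of the displacement convexity of Gozlan, Roberto, Samson and Tetali~\cite{GRST14}. We include the short proof. For a distribution $\mu$ on a finite set, or a random variable with that distribution, $D(\mu)$ denotes the relative entropy with respect to the uniform distribution.

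\begin{lemma}\label{lem:mid}
Let $\mu,\mu'$ be distributions on the $N$th power of a finite set, with $D(\mu),D(\mu')\le\Delta$. There is a coupling $(U,U')$ of $\mu$ and $\mu'$ with $\EE d_H(U,U')\le\sqrt{2N\Delta}$. Moreover, if each $Y_k$ is chosen from $U_k,U_k'$ by an independent fair coin, then $D(Y)\le\Delta$.
\end{lemma}
\begin{IEEEproof}
Given the earlier coordinates, draw $(U_k,U_k')$ from a maximal coupling of $\mu_k=\mu(\cdot|U_{<k})$ and $\mu_k'=\mu'(\cdot|U'_{<k})$. By the chain rule $\sum_k\EE D(\mu_k)\le\Delta$, and likewise for $\mu'$. Pinsker's inequality gives
$$
\PP[U_k\ne U_k']\le\EE\sqrt{D(\mu_k)/2}+\EE\sqrt{D(\mu_k')/2},
$$
and the first claim follows by Cauchy--Schwarz. Given $(U_{<k},U'_{<k},Y_{<k})$, the law of $Y_k$ is $\frac12(\mu_k+\mu_k')$. By the chain rule and convexity, $D(Y)\le\sum_k\EE D(\frac12(\mu_k+\mu_k'))\le\Delta$.
\end{IEEEproof}

The coins in Lemma~\ref{lem:mid} add noise to the midpoint, and this noise can violate a few constraints. The next lemma removes the violations by changing very few coins. Its proof follows Spencer's pigeonhole argument~\cite{Spe85}. Put $\rho=\max_{z\in\cX}|z|$ and $n_0=\epsilon^2n/L$. By~\eqref{eq:basic}, $r\le n_0\le n$.

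\begin{lemma}\label{lem:bal}
Let $|S|\le n_0$, and let $w_1,\ldots,w_m$ be linear forms on $\mathbb{R}^S$ with coefficients bounded by $\rho/\sqrt n$. A uniform $\sigma\in\{\pm1\}^S$ can be coupled with $\sigma^*\in\{\pm1\}^S$ so that always $\max_j|w_j(\sigma^*)|\le C\epsilon$, and $\EE d_H(\sigma,\sigma^*)\le Cn(r/n)^3$.
\end{lemma}
\begin{IEEEproof}
Let $\alpha_j$ be an integer nearest to $w_j(\sigma)/(8\rho\epsilon)$, with ties broken by a fixed rule. Hoeffding's inequality gives $\PP[|\alpha_j|\ge l]\le2e^{-8Ll}$ for $l\ge1$. Hence $H(\alpha_j)\le Ce^{-7L}$ and $H(\alpha)\le Cme^{-7L}\le Cn(r/n)^7$.

Given $\alpha$, the vector $\sigma$ is uniform on a set $\mathcal S_\alpha$, and the relative entropy of this conditional law has mean $H(\alpha)$. Using Lemma~\ref{lem:mid} conditionally on $\alpha$, couple $\sigma$ with $\sigma'$ uniform on $-\mathcal S_\alpha$. Then
$$
\EE d_H(\sigma,\sigma')\le\sqrt{2nH(\alpha)}\le Cn(r/n)^3.
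$$
Since $\sigma$ and $-\sigma'$ have the same label, $|w_j(\frac12(\sigma+\sigma'))|\le4\rho\epsilon$ for all $j$.

Let $\sigma^*=\sigma$ where $\sigma$ and $\sigma'$ agree. On the remaining coordinates, of which there are at most $n_0$, choose $\sigma^*$ by Spencer's theorem. As $N\log(em/N)$ increases on $(0,m]$, they contribute at most
$$
C\sqrt{\frac{n_0}{n}\log\frac{em}{n_0}}\le C\epsilon\sqrt{\frac{L+1}{L}}
$$
to each $|w_j(\sigma^*)|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of~\eqref{eq:ach}]
Apply Lemma~\ref{lem:swap} with $W=X$. Let $\mu$ be uniform on $\cA\cap\cX^{I^c}$ and let $\mu'$ be its image under $x\mapsto-x$. Both have relative entropy at most $r_1$. On $I^c$ let $(U,U')$ be the coupling of Lemma~\ref{lem:mid}. On $I$ let $U_k$ be independent and uniform on $\cX$, and let $U_k'=-U_k$. With independent uniform signs $\sigma_k$, put
\begin{equation}\label{eq:Y}
Y_k=\frac{U_k+U_k'}2+\sigma_k\frac{U_k-U_k'}2\in\cX.
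\end{equation}
Then $D(Y)\le r_1$. By~\eqref{eq:cell2}, $\|\frac12(U+U')\|\le A+2\epsilon$.

The set $S=\{k:U_k\ne U_k'\}$ satisfies $\EE|S|\le\sqrt{2nr_1}+3r\le5\sqrt{nr}$. By Markov's inequality,
$$
\PP[|S|>n_0]\le p\triangleq5\eta/L\le\tfrac12.
$$
Condition on $(U,U')$. If $|S|\le n_0$, apply Lemma~\ref{lem:bal} to the forms $w_j(\sigma)=\sum_{k\in S}\sigma_k\re(u_{jk}(U_k-U_k')/2)$, and define $Y^*\in\cX^n$ by~\eqref{eq:Y} with $\sigma^*$ in place of $\sigma$ on $S$. If $|S|>n_0$, put $Y^*=Y$. Then
\begin{equation}\label{eq:good}
\PP[\|Y^*\|\le A+C\epsilon]\ge1-p,
\end{equation}
and $\bar d\triangleq\frac1n\EE d_H(Y,Y^*)\le C(r/n)^3$. By Fano's inequality in each coordinate,
$$
H(Y|Y^*)\le nh(\bar d)+n\bar d\log|\cX|\le Cr^2/n.
$$
Since $H(Y^*)\ge H(Y)-H(Y|Y^*)$, we get $D(Y^*)\le r_1+C\eta r$. Data processing applied to the event in~\eqref{eq:good} gives
$$
(1-p)F_X(A+C\epsilon)-h(p)\le D(Y^*)\le r_1+C\eta r.
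$$
Finally $p\ge\sqrt{r/n}\ge e^{-L/2}$, so $h(p)\le p\log(e/p)\le C\eta$. As $1\le r$ and $r_1\le2r$, this yields $F_X(A+C\epsilon)\le F_G(A)+C\eta r$.
\end{IEEEproof}

\begin{remark}[Other modulators]
Theorem~\ref{thm:comp} does not use the Fourier structure. Let $Q$ be the Gaussian tail function, and let $A\to\infty$ with $mQ(A)\ge1$ and $A^{16}mQ(A)=o(n)$. Take $\epsilon=A^{-2}$ and $r=4mQ(A)$, and bound $F_G$ by the correlation inequality. It follows that every $m\times n$ matrix with entries in $[-1,1]$ and $m\ge n$ has at least $2^ne^{-(1+o(1))2mQ(A)}$ signings of discrepancy at most $A\sqrt n$. By~\eqref{eq:conv} this exponent is exact for every Hadamard matrix.
\end{remark}

\section{Peaks of the Gaussian OFDM signal}\label{sec:gauss}

In this section we prove Proposition~\ref{prop:gauss}. On a short interval we use a discrete form of Rice's level-crossing method. We then join the intervals by the correlation inequality, a device also used for small-ball exponents in~\cite{FFM21}.

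Write $s=s_G$ and $K(t)=\frac{\sin\pi t}{n\sin(\pi t/n)}$. Then $|K(t)|\le1/(2|t|)$ for $|t|\le n/2$, and
\begin{equation}\label{eq:interp}
\EE\,s(t)\overline{s(t')}=K(t-t'),\qquad s(t)=\sum_js(j)K(t-j),
\end{equation}
where the sum is over any $n$ consecutive integers. In the proper case $s$ is stationary and circularly symmetric. In the real case $\EE\,s(t)s(t')=K(t+t')$ and $s(-t)=\overline{s(t)}$. In both cases, therefore, $|s|$ is determined by its values on $[0,\kappa n]$, and the samples $s(j)$ with $0<j<\kappa n$ are i.i.d.\ $\mathcal{CN}(0,1)$. We use repeatedly that a centered complex Gaussian variable $\zeta$ satisfies
\begin{equation}\label{eq:tail}
\PP[|\zeta|>u]\le C\exp\left(-0.4\,u^2/\EE|\zeta|^2\right).
\end{equation}

Let $q=\lceil e^{\theta a}\rceil$, where $\theta\le\frac1{100}$ is a small absolute constant chosen below, and let $\Gamma=q^{-1}\mathbb{Z}$. Since $n\ge e^{4a/5}$, we have $q^5\le n$ for large $a$.

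\begin{lemma}\label{lem:rice}
In the proper case, if $B>0$ and $|B^2-a|\le10a/q$, then
$$
\PP\Big[\max_{\Gamma\cap[0,q^4]}|s|>B\Big]=q^4\lambda(a)\left(1+O(a^2/q)\right).
$$
\end{lemma}
\begin{IEEEproof}
Let $N$ count the upcrossings, that is, the $t\in\Gamma\cap[0,q^4)$ with $|s(t)|\le B<|s(t+1/q)|$. The probability in question lies between $\EE N-\EE\binom N2$ and $\EE N+e^{-B^2}$.

\emph{First moment.} Let
$$
\omega=\sqrt{1-K(1/q)^2}=\frac{\pi}{\sqrt3\,q}\left(1+O(q^{-2})\right).
$$
The pair $(|s(0)|,|s(1/q)|)$ has the law of $(\varrho,|K(1/q)\varrho+\omega\xi|)$, where $\varrho$ has density $2ue^{-u^2}$ and $\xi\sim\mathcal{CN}(0,1)$ is independent of it. We may assume $|\xi|\le a$, since this fails with probability $e^{-a^2}$. An upcrossing then forces $B-\omega a\le\varrho\le B$. In this range the density of $\varrho$ is $2Be^{-B^2}(1+O(\omega a^2))$, and
$$
|K(1/q)\varrho+\omega\xi|=\varrho+\omega\,\re\xi+O(\omega^2a^2).
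$$
Since $\EE(\re\xi)_+=1/(2\sqrt\pi)$, an upcrossing at a given $t$ has probability $\omega Be^{-B^2}\pi^{-1/2}(1+O(\omega a^2))$. There are $q^5$ values of $t$, so $\EE N=q^4\lambda(a)(1+O(a^2/q))$.

\emph{Pairs.} Two upcrossings give times $t_1<t_2<t_3$ with
\begin{equation}\label{eq:triple}
|s(t_1)|>B,\qquad|s(t_2)|\le B,\qquad|s(t_3)|>B.
\end{equation}
We show that~\eqref{eq:triple} has probability $O(e^{-(1+c_1)a})$ for an absolute constant $c_1>0$. Choose an absolute constant $\tau\in(0,1)$ such that $(K^2)''\le-1$ on $[0,\tau]$. This is possible because $(K^2)''(0)=-\frac{2\pi^2}3(1-n^{-2})$ and $(K^2)'''$ is uniformly bounded.

Suppose $t_3-t_1\ge\tau$. Then $|K(t_3-t_1)|\le1-c$. So $|s(t_1)|^2+|s(t_3)|^2$ is at most $2-c$ times a sum of two independent unit exponentials, and it exceeds $2B^2$ with probability $O(e^{-(1+c_1)a})$.

Suppose $t_3-t_1<\tau$. Write $s(t_1+t)=s(t_1)K(t)+w(t)$, where $w$ is independent of $s(t_1)$, and let $\Omega=\max_{[0,1]}(|w|+|w'|+|w''|)$. The process $w$ and its first three derivatives have bounded variance. Hence $\EE\Omega\le C$, and Gaussian concentration gives $\PP[\Omega>u]\le Ce^{-cu^2}$. On $[t_1,t_3]$,
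$$
(|s|^2)''\le-|s(t_1)|^2+C\left(|s(t_1)|\Omega+\Omega^2\right).
$$
If $|s(t_1)|>B$ and $\Omega\le c_2B$ for a small constant $c_2$, then $|s|^2$ is concave on $[t_1,t_3]$, which contradicts~\eqref{eq:triple}. So~\eqref{eq:triple} has probability at most $e^{-B^2}\PP[\Omega>c_2B]=O(e^{-(1+c_1)a})$, after decreasing $c_1$ if necessary.

Thus $\EE\binom N2=O(q^{10}e^{-(1+c_1)a})$. This is $O(q^3\lambda(a))$ once $\theta\le c_1/7$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:gauss}]
For an interval $J=[j_0,j_0+q^4]$ with $j_0\in\mathbb{Z}$, let $J^+$ be the set of integers within distance $q^3$ of $J$. Call $J$ \emph{admissible} if $J^+\subset(0,\kappa n)$. For such $J$ put
$$
s_J(t)=\sum_{j\in J^+}s(j)K(t-j).
$$
The law of $s_J$ is the same in the proper and real cases. By~\eqref{eq:interp}, $\EE|s(t)-s_J(t)|^2\le Cq^{-3}$ for $t\in J$. So~\eqref{eq:tail} and a union bound give
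\begin{equation}\label{eq:leak}
\PP\Big[\max_{\Gamma\cap J}|s-s_J|>1/q\Big]\le Cq^5e^{-cq}\le e^{-3a}.
\end{equation}
We use~\eqref{eq:leak} to transfer Lemma~\ref{lem:rice} from the proper $s$ to $s_J$, and from $s_J$ to the real $s$. In both cases, for $f=s$ and for $f=s_J$,
\begin{equation}\label{eq:block}
\PP\Big[\max_{\Gamma\cap J}|f|>B\Big]=q^4\lambda(a)\left(1+O(a^2/q)\right)\qquad\text{if }B>0,\ |B^2-a|\le5a/q.
\end{equation}

\emph{Lower bound on the probability.} Let $B=\sqrt a\,(1-\frac\pi{2q})$. By~\eqref{eq:bern} it suffices that $|s|\le B$ on $\Gamma\cap[0,\kappa n]$. Cover this set by at most $\kappa n/q^4$ admissible intervals and $O(q^5)$ single points. At each single point $\PP[|s|>B]=O(e^{-a/3})$ by~\eqref{eq:tail}. The correlation inequality and~\eqref{eq:block} give
$$
-\log\PP[\|s\|_\infty^2\le a]\le\kappa n\lambda(a)\left(1+O(a^2/q)\right)+O(q^5e^{-a/3}).
$$
The last term is $O(n\lambda(a)/q)$, because $n\lambda(a)\ge e^{-a/5}$ and $\theta\le\frac1{100}$.

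\emph{Upper bound on the probability.} Choose $\kappa nq^{-4}(1-O(1/q))$ admissible intervals $J$ with disjoint sets $J^+$. The processes $s_J$ are then independent. Let $\mathcal E$ be the event that $\max_{\Gamma\cap J}|s-s_J|\le1/q$ for all the chosen $J$. By~\eqref{eq:leak} and the correlation inequality, $\PP[\mathcal E]\ge\exp(-2ne^{-3a})$. One more application of that inequality gives
$$
\PP[\|s\|_\infty^2\le a]\,\PP[\mathcal E]\le\PP\big[\{\|s\|_\infty^2\le a\}\cap\mathcal E\big]\le\prod_J\PP\Big[\max_{\Gamma\cap J}|s_J|\le\sqrt a+1/q\Big].
$$
By~\eqref{eq:block},
$$
-\log\PP[\|s\|_\infty^2\le a]\ge\kappa n\lambda(a)\left(1-O(a^2/q)\right)-2ne^{-3a}.
$$
Since $a^2/q=O(e^{-\theta a/2})$, the two bounds prove the proposition.
\end{IEEEproof}

\end{document}
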